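\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\n}{\nabla}
\newcommand{\w}{\omega}
\newcommand{\e}{\epsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\vv}{\mathfrak v}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\osc}{\operatorname{osc}}

\title[The Weyl law for harmonic functions on K\"ahler Ricci shrinkers]{The Weyl law for polynomial growth harmonic functions on gradient K\"ahler Ricci shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
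We count the harmonic functions of polynomial growth on an arbitrary complete gradient K\"ahler Ricci shrinker, with no curvature assumption. Their growth orders form the spectrum of an operator on the cone at infinity. Their number satisfies a Weyl law, whose constant also governs the number of holomorphic functions. In particular, Yau's sharp comparison with Euclidean space holds for all large orders, with rigidity. For small orders the comparison is false: there are shrinkers with many harmonic functions of sublinear growth.
\end{abstract}

\maketitle

\section{Introduction}

Let $\HH_d(M)$ be the space of real harmonic functions with $|u|\le C(1+r)^d$ on a complete manifold $M^n$, where $r$ is the distance to a fixed point. When $Ric\ge0$, Cheng and Yau \cite{CY} showed that $\HH_d$ consists of constants for $d<1$, and Li and Tam \cite{LT} showed that $\dim\HH_1\le n+1$. Yau asked whether $\dim \HH_d$ is always finite, and whether it is bounded by $\dim\HH_d(\R^n)$. Colding and Minicozzi \cite{CM1} proved finiteness, and the optimal order $d^{n-1}$ was obtained in \cite{CM2,Li}. The Euclidean comparison was recently disproved \cite{OA}. Existence of harmonic functions and exact asymptotics for $\dim\HH_d$ are known under additional hypotheses, such as uniqueness of the tangent cone at infinity; see \cite{Ding,Xu,Huang}.

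A gradient Ricci shrinker is a complete connected manifold with a function $f$ such that
\[
Ric+\n\n f=\tfrac12 g,\qquad S+|\n f|^2=f,
\]
where $S$ is the scalar curvature. Its Ricci curvature may change sign. In the K\"ahler case, Munteanu and Wang \cite{MW} proved that the space $\OO_d$ of holomorphic functions of growth order at most $d$ is finite dimensional. He and Ou \cite{HO} related $\OO_d$ to the spectrum of the $f$-Laplacian, and asked whether $\HH_d$ is finite dimensional too. We study the full form of this problem.

\begin{question}
What is the dimension of $\HH_d$ on a gradient Ricci shrinker, and is it bounded by the Euclidean dimension?
\end{question}

Finiteness was proved by Wu and Wu \cite{WW} when $S$ decays quadratically, and by Mai and Ou \cite{MO} when $S$ is constant. For K\"ahler shrinkers, Ou, Song and Wu \cite{OSW} recently proved that positive harmonic functions are constant and that $\dim \HH_d\le C(1+d)^{A}$, with an exponent $A$ depending on the soliton.

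We answer the question for K\"ahler shrinkers. Let $(M,g,f)$ be a noncompact one, of complex dimension $m$. By Sun and Zhang \cite{SZ}, there is a proper holomorphic map $\pi:M\to Y$ with connected fibers onto a normal affine cone. Let $k=\dim_\C Y\ge1$, and let $\vv$ be the volume of a general fiber, with $\vv=1$ if $k=m$. Put
\[
\Theta=\lim_{r\to\infty}\frac{\Vol B(o,r)}{\vv\,\Vol B_{\R^{2k}}(0,r)} .
\]
This limit exists and is positive \cite{Zh}; we will also recover this fact below.

\begin{thm}\label{thm:weyl}
On every noncompact gradient K\"ahler Ricci shrinker,
\[
\lim_{d\to\infty}\frac{\dim_\R\HH_d(M)}{\dim_\R\HH_d(\R^{2k})}
=\lim_{d\to\infty}\frac{\dim_\C\OO_d(M)}{\dim_\C\OO_d(\C^k)}=\Theta .
\]
In particular, $\dim\HH_d(M)\sim\frac{2\Theta}{(2k-1)!}\,d^{2k-1}$.
\end{thm}

Thus the leading term of $\dim\HH_d$ is an algebraic invariant of the polarized cone $Y$. The theorem is also an existence result, since real parts of holomorphic functions supply only $O(d^k)$ harmonic functions.

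\begin{cor}\label{cor:yau}
Unless $M$ is the Gaussian soliton $\C^m$, we have $\dim\HH_d(M)<\dim\HH_d(\R^{2m})$ for all sufficiently large $d$.
\end{cor}

Theorem \ref{thm:weyl} rests on a description of the individual growth orders. Li and Zhang \cite{LZ} showed that the tangent cone of $M$ at infinity is homeomorphic to $Y$. We construct a Laplacian on $Y$ from the limiting K\"ahler current. Let $0=\alpha_0<\alpha_1\le\alpha_2\le\cdots$ be the degrees of its homogeneous harmonic functions, repeated according to multiplicity.

\begin{thm}\label{thm:orders}
For every $d\ge0$,
\[
\#\{j:\alpha_j<d\}\le\dim\HH_d(M)\le\#\{j:\alpha_j\le d\}.
\]
For each nonzero harmonic function $u$ of polynomial growth, $\log\sup_{B(o,r)}|u|/\log r$ converges to one of the $\alpha_j$ as $r\to\infty$.
\end{thm}

The restriction to large $d$ in Corollary \ref{cor:yau} cannot be removed.

\begin{thm}\label{thm:examples}
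Let $0<\gamma\le1$, let $j\ge1$ be an integer, and let $m\ge1+2j(j+4)/\gamma$. There is an asymptotically conical gradient K\"ahler Ricci shrinker of complex dimension $m$ with $\dim\HH_\gamma> 3^j$.
\end{thm}

So the Cheng--Yau theorem fails on shrinkers for $m\ge12$, and $\dim\HH_1$ can be exponentially large in $\sqrt m$. We do not decide the finiteness of $\dim\HH_d$ for non-K\"ahler shrinkers. We also do not determine $\dim \HH_d$ at the discrete values $d=\alpha_j>0$, and the threshold in Corollary \ref{cor:yau} is not effective.

The main difficulty is that $M$ may collapse at infinity and no bound on its Ricci curvature is available to us. We use holomorphic functions in place of comparison geometry. Peak functions are constructed in the manner of Donaldson and Sun \cite{DS}, with the one-form energy of Jian and Song \cite{JS} and Li and Zhang \cite{LZ}. Pushing forward to $Y$ and comparing K\"ahler potentials was used for this problem in \cite{OSW}. The passage from a cone to the manifold follows the three circle method of \cite{Ding,Xu}.

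In Section 2 we construct peak functions at every point and scale. In Section 3 they give volume estimates and a Poincar\'e inequality. The Laplacian on $Y$ is constructed in Section 4, where Theorem \ref{thm:orders} is proved. Theorem \ref{thm:weyl} and its corollary are proved in Section 5, and Theorem \ref{thm:examples} in Section 6.

\section{Peak holomorphic functions}

Constants $c,C>0$ depend only on the shrinker unless indicated otherwise, and $A\approx B$ means $cB\le A\le CB$. We use $d^c=-d\circ J$.

Let $X=\n f$, and let $\delta_\lambda$ be the flow of $X$ at time $2\log\lambda$. By \cite{SZ}, we may embed $Y\subset\C^N$ so that $\delta_\lambda$ acts diagonally with positive weights. Holomorphic functions on $M$ descend to $Y$ and extend to $\C^N$. For $t<0$ put
\[
g_t=|t|\,\delta_{|t|^{-1/2}}^*g,\qquad F_t=|t|\,f\circ\delta_{|t|^{-1/2}} .
\]
This is a Ricci flow with $g_{-1}=g$. We write $\w_t,d_t,B_t,dv_t$ for its K\"ahler forms, distances, balls and volume measures, and omit the subscript when $t=-1$. With $\Box=\partial_t-\Delta$, we have
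\begin{equation}\label{eq:F}
\begin{gathered}
\n F=X,\quad \n\n F=\tfrac12g_t-|t|Ric,\quad |\n F|^2=F-t^2S,\\
\partial_tF=-|t|S,\quad \Box F=-m,\quad \Box(t^2S)=2|\n\n F|^2-m .
\end{gathered}
\end{equation}
The scalar curvature of a K\"ahler shrinker is bounded \cite[Theorem 1.1]{LZ}, so $0\le|t|S\le C$. Hence $|F_t-F_s|\le C|t-s|$, and $F_t$ converges uniformly to a proper function $F_0$ with $F_0\circ\delta_\lambda=\lambda^2F_0$. The measures $dv_t$ decrease in $t$, and are comparable at comparable times.

Let $K(x,t;y,s)$ be the heat kernel of the flow, and put $\tau=t-s$. It defines probability measures $d\nu_{x,t;s}=K\,dv_s=(4\pi\tau)^{-m}e^{-\phi}dv_s$. Li and Wang \cite{LW1,LW2} established the following on shrinkers.
\begin{itemize}
\item[(H1)] The heat flow does not increase Lipschitz constants. If $0<u\le A$ solves $\Box u=0$ on $[s,t]$, then $\sqrt{\log(A/u)}$ is $C\tau^{-1/2}$-Lipschitz at time $t$.
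\item[(H2)] $\phi$ is at most the reduced distance, and $K\le C\tau^{-m}e^{-d_s(z,y)^2/5\tau}$ for some point $z=z(x,t,s)$.
\item[(H3)] $\int h^2\log h^2d\nu\le4\tau\int|\n h|^2d\nu$ if $\int h^2d\nu=1$, and $\int|h-\int h\,d\nu|\,d\nu\le C\sqrt\tau\int|\n h|\,d\nu$.
\item[(H4)] $\Vol B_t(x,r)\le Cr^{2m}$. Given the bound on $S$, also $\Vol B_t(x,r)\ge cr^{2m}$ for $r^2\le|t|$.
\item[(H5)] $\int|\n\phi|^2d\nu\le C/\tau$. The tensor $E=Ric+\n\n\phi-g_s/2\tau$ satisfies $\int_0^\infty\tau\int|E|^2d\nu\,d\tau\le C$.
\end{itemize}

The next lemma is a version of estimates of Bamler and Zhang \cite{BZ}.

\begin{lem}\label{lem:dist}
Let $s<t<0$ and $\tau=t-s$.
\begin{itemize}
\item[(a)] $d_s\le d_t+C\sqrt\tau$. If $\tau\le|t|$, then $d_t\le C(d_s+\sqrt\tau)$.
\item[(b)] $K(x,t;y,s)\le C\tau^{-m}e^{-c\,d_s(x,y)^2/\tau}$. If $d_s(x,y)\le A\sqrt\tau$, then $K(x,t;y,s)\ge c_A\tau^{-m}$.
\end{itemize}
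\end{lem}
\begin{proof}
Constant curves have bounded reduced length, so $K(x,t;x,s)\ge c\tau^{-m}$. Thus $d_s(x,z)\le C\sqrt\tau$ in (H2), which gives the upper bound in (b). Evolving $d_s(x,\cdot)$ by the heat flow and using (H1) gives the first part of (a).

For the second part, take a curve from $x$ of $g_s$-length at most $\sqrt\tau$. The $g_t$-balls of radius $\sqrt\tau$ centered on it lie in $B_s(x,C\sqrt\tau)$. By (H4), only boundedly many of them can be disjoint. So the curve has $d_t$-diameter at most $C\sqrt\tau$.

If $\tau\le|t|$, the lower bound in (b) follows from the diagonal bound, (a), and (H1) applied to $K(\cdot,\cdot;y,s)$ on $[(s+t)/2,t]$. In general, apply the reproduction formula at time $(s+t)/2$.
\end{proof}

Let $A^2$ be the space of holomorphic functions in $L^2(e^{-f}dv)$.

\begin{lem}\label{lem:point}
For $u\in A^2$ put $\psi=\log|u|^2-F_t$ and $w^2=e^{\psi}|\n\psi|^2_{g_t}$. Then for $-1\le t<0$,
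\[
(e^\psi+w^2)(y,t)\le C\int e^{-c\,d(y,\cdot)}|u|^2e^{-f}dv .
\]
\end{lem}
\begin{proof}
Both $e^\psi$ and $w^2$ are smooth. We work on $[-2,0)$. Off the zeros of $u$ we have $\Box\psi=m$, so $\Box|\n\psi|^2=-2|\n\n\psi|^2$. Write $\n\n\psi=P-H$, where $H=\n\n F$ is $J$-invariant and $P$ is $J$-anti-invariant. For $e=\n\psi/|\n\psi|$ we have $|\n\n\psi|^2\ge2|Pe|^2+2|He|^2$. Put
\[
\ell=\log w^2,\qquad \xi=\n\psi+2Pe/|\n\psi|,\qquad \xi'=-2He/|\n\psi|.
\]
Then $\n\ell=\xi+\xi'$, and
\[
\Box\ell\le m-\frac{8\langle Pe,He\rangle}{|\n\psi|^2}=m+4H(e,e)+2\langle \xi,\xi'\rangle\le m+4|H|+\tfrac12|\n\ell|^2 .
\]
Choose $C_1\ge \sup t^2S$ and put $q=t^2S-(t^2S)^2/4C_1$. By \eqref{eq:F},
\[
\Box q\ge|H|^2-m+|\n q|^2/2C_1.
\]
With $\e=1/3C_1$ and $C$ large, $W=\ell-\e q-Ct$ therefore satisfies $\Box W\le\frac34|\n W|^2$. So $U=e^W\approx w^2$ satisfies
\begin{equation}\label{eq:sub}
\Box U\le-|\n U|^2/4U .
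\end{equation}
At zeros of $U$ we have $\Box U\le0$, since they are minima. The function $U=e^{\psi-mt}$ also satisfies \eqref{eq:sub}.

Since $\Delta e^\psi\ge w^2-me^\psi$, for any Lipschitz cutoff $\zeta$ we have
\begin{equation}\label{eq:cacc}
\int\zeta^2w^2dv_t\le C\int(\zeta^2+|\n\zeta|^2)e^\psi dv_t .
\end{equation}
So both functions $U$ are integrable in spacetime. For a standard cutoff $\zeta=\eta(F/R)$, \eqref{eq:F} and \eqref{eq:sub} give $\Box(\zeta^2U)\le CR^{-1}U\,1_{\{F\ge R\}}$. Letting $R\to\infty$ in Duhamel's formula yields $U(y,t)\le\int U\,d\nu_{y,t;-2}$. Now apply Lemma \ref{lem:dist}, and \eqref{eq:cacc} at time $-2$ with an exponentially decaying $\zeta$.
\end{proof}

Next we find an almost holomorphic function concentrated near a given point $x$. Use the measures $\nu_{x,-1;t}$, with $\tau=-1-t$, and let $\|\cdot\|$ be their $L^2$ norm.

\begin{lem}\label{lem:phase}
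For each $\e>0$ there is $\tau_\e$ with the following property. For every $x$, there are $\tau\in[2,\tau_\e]$ and a smooth real function $\vartheta$ such that
\[
\tau\|d^c(F_t/|t|-\phi)-d\vartheta\|^2\le\e.
\]
\end{lem}
\begin{proof}
\emph{Step 1.} Let $\gamma\ne0$ be a smooth one-form with $\operatorname{div}(e^{-\phi}\gamma)=0$ and $\gamma,\n\gamma\in L^2$. Put $y=\|\gamma\|^2/\tau$. We claim that
\begin{equation}\label{eq:boch}
y\exp(-4\|\n\gamma\|^2/y)\le C\big(\tau\|E\|\,y+\|d\gamma\|\,\|\n\gamma\|\big).
\end{equation}
Let $h=|\gamma|/\|\gamma\|$ and $\gamma'=\gamma/\sqrt{1+h^2}$. Then $|\gamma'|\le\|\gamma\|$, $|\n\gamma'|\le|\n\gamma|$ and $\langle\n\gamma,\n\gamma'\rangle\ge0$. Pairing the weighted Weitzenb\"ock formula with cutoffs of $\gamma'$ gives
\[
\frac1{2\tau}\int\langle\gamma,\gamma'\rangle d\nu\le\|E\|\,\|\gamma\|^2+C\|d\gamma\|\,\|\n\gamma\| .
\]
By Cauchy--Schwarz, the left side is at least $cy(\int h\,d\nu)^2$. By Jensen's inequality and (H3),
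\[
\log\int h\,d\nu\ge-\int h^2\log h\,d\nu\ge-2\|\n\gamma\|^2/y.
\]
This proves \eqref{eq:boch}.

\emph{Step 2.} Let $\gamma=d^cF_t-d\vartheta_0$ be the component of $d^cF_t$ orthogonal to the exact forms. By \cite[Section 2.2]{LZ}, $\gamma$ is smooth and weighted coclosed. Moreover, evolving $\vartheta_0$ by the heat equation gives forms $\beta(t')=d^cF_{t'}-d\vartheta_0(t')$ with
\[
\|\beta(t')\|^2+2\int_t^{t'}\|\n\beta\|^2\le\|\gamma(t)\|^2 .
\]
Since $\|\gamma(t')\|\le\|\beta(t')\|$, the function $\tau y=\|\gamma\|^2$ is nondecreasing in $\tau$. Put $s=\log\tau$. Letting $t'\downarrow t$ and using lower semicontinuity, we get for almost every $s$
\begin{equation}\label{eq:ode}
dy/ds\ge2\|\n\gamma\|^2-y .
\end{equation}
Put $e=\tau\|E\|$ and $b=\|\n\n F\|$, so that $\|d\gamma\|\le Cb$. By (H5), $\int e^2ds\le C$. Integrating the last identity in \eqref{eq:F} gives $\int_s^{s+1}b^2\le C$ for $s\ge0$.

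If $e\le c$ and $\|\n\gamma\|^2<y$, then \eqref{eq:boch} gives $y\le Cb^2$. Fix a large $C_2$. On any interval $I\subset[0,\infty)$ where $y>C_2$, it follows that $(\log y)'\ge1$ outside a set of measure at most $C+|I|/2$. Also $(\log y)'\ge-1$ almost everywhere. Finally, $\tau y\le\int F\,d\nu=f(x)+m\tau$, so $y<C_2$ for large $s$. Integrating backward from there gives $y\le C$ for all $s\ge0$. Then \eqref{eq:ode} gives $\int_s^{s+1}\|\n\gamma\|^2\le C$.

\emph{Step 3.} Given a small $\e'$, these bounds provide $\tau\in[1/\e',C(\e')]$ at which $e\le\e'$ and $b+\|\n\gamma\|\le C$. The form $d^c\phi$ is weighted coclosed, and
\[
\n\n(|t|\phi-F)=|t|E+g_t/2\tau .
\]
Hence $\tilde\gamma=\gamma-|t|d^c\phi$ is weighted coclosed, with $\|\n\tilde\gamma\|\le C$ and $\|d\tilde\gamma\|\le C\e'$. For $\tilde y=\|\tilde\gamma\|^2/\tau$, inequality \eqref{eq:boch} reads $\tilde ye^{-C/\tilde y}\le C\e'(\tilde y+1)$. So $\tilde y\le\e$ when $\e'$ is small. Take $\vartheta=\vartheta_0/|t|$.
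\end{proof}

\begin{prop}\label{prop:peak}
For every $x$ there is $u\in A^2$ of norm one with $|u(x)|^2e^{-f(x)}\ge c$.
\end{prop}
\begin{proof}
Take $t,\vartheta$ from Lemma \ref{lem:phase}. Choose an integer $j\in[2|t|/3,|t|]$, and put $\beta=|t|/j\in[1,3/2]$. The volume form
\[
(e^{-F_t/|t|}dv_t)^{2-\beta}(e^{-2F_{t/2}/|t|}dv_{t/2})^{\beta-1}\approx e^{-F_t/j}dv_t
\]
is a metric on $K_M^{-1}$ with curvature at least $c\,\w_t/|t|$. The function $h=\exp(\frac\beta2(F_t/|t|-\phi+\sqrt{-1}\vartheta))$ satisfies $|h|^2e^{-F_t/j}=e^{-\beta\phi}\le Ce^{-\phi}$. H\"ormander's estimate on complete K\"ahler manifolds \cite[Chapter VIII]{De} gives a holomorphic $u$ with
\[
\int|u-h|^2e^{-F_t/j}dv_t\le C\e j^m,\qquad\text{hence}\qquad\int|u|^2e^{-F_t/j}dv_t\le Cj^m .
\]
Apply Lemma \ref{lem:point}, rescaled to time $-j$. It shows that $|u|e^{-F_{-j}/2j}$ is bounded by $C$ and is $Cj^{-1/2}$-Lipschitz for $g_{-j}$. On $B_{-j}(x,\sqrt j)$ we have $e^{-\phi}\ge c$. These constants do not depend on $\e$. By (H4), a small fixed $\e$ therefore forces $|u(x)|^2e^{-f(x)/j}\ge c$. Now $j$ is bounded, so $u^j$ has bounded norm in $A^2$ and $|u^j(x)|^2e^{-f(x)}\ge c$.
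\end{proof}

Let $\{y_j\}$ be a maximal $c_0$-separated set in $M$, with $c_0$ small. Let $u_j\in A^2$ be the Bergman kernel at $y_j$, normalized to have norm one. Put $G=(u_j)$ and $\kappa_j=|u_j|^2/|G|^2$.

\begin{prop}\label{prop:G}
There is $a>0$ such that:
\begin{itemize}
\item[(a)] $|G|^2e^{-f}\approx1$.
\item[(b)] $\kappa_j\ge5a$ on $B(y_j,c_0)$, and $\kappa_j\le C/d(y_j,\cdot)$.
\item[(c)] For $-1\le t<0$ we have $dd^c\log|G|^2\le C\w_t$, and $|\n(\log|u_j|^2-F_t)|_{g_t}\le C$ on $\{\kappa_j>a\}$.
\end{itemize}
The same holds for any subfamily of the $u_j$, on the union of the corresponding balls $B(y_j,c_0)$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:peak} and Lemma \ref{lem:point}, $|u_j|^2e^{-f}\ge c$ on $B(y_j,c_0)$. By symmetry of the Bergman kernel, $|u_j(z)|^2e^{-f(z)}\approx|u_z(y_j)|^2e^{-f(y_j)}$, where $u_z$ is the normalized kernel at $z$. Summing Lemma \ref{lem:point} for $u_z$ over the points $y_j$ gives (a). Summing that lemma over the functions $u_j$ then gives $\sum w_j^2\le C$, which implies (c).

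It remains to prove the decay in (b). Let $\Pi$ be the projection onto $A^2$. Let $\chi$ vanish on $B(y_j,R)$ and equal one outside $B(y_j,2R)$, with $|\n\chi|\le 1/R$. H\"ormander's estimate shows that $\chi u_j-\Pi(\chi u_j)$ has norm at most $C/R$. By the reproducing property and Lemma \ref{lem:point},
\[
\int\chi|u_j|^2e^{-f}dv\le C|\Pi(\chi u_j)(y_j)|e^{-f(y_j)/2}\le C/R .
\]
One more application of Lemma \ref{lem:point} gives the pointwise bound.
\end{proof}

\section{Volume growth and the Poincar\'e inequality}

For $r>0$, the subscript $r$ will denote the objects of Proposition \ref{prop:G} transported by $\delta_r$. Thus $G_r=G\circ\delta_{1/r}$ and $y_{j,r}=\delta_ry_j$. Put $p_r=r^2\log|G_r|^2$ and $\theta_r=dd^cp_r$. Self-similarity gives
\begin{equation}\label{eq:theta}
|p_r-F_t|\le Cr^2,\qquad0\le\theta_r\le C\w_t\qquad(-r^2\le t<0).
\end{equation}
Let $D_r(x,y)$ be $r$ times the Fubini--Study distance between $[G_r(x)]$ and $[G_r(y)]$. Define a metric on $M$ by
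\[
\varrho=\max\big\{\min(d,1),\ \sup\nolimits_{r\ge1}D_r\big\}\le Cd .
\]
By Proposition \ref{prop:G}(b), $D_r\le cr$ implies $d_{-r^2}\le Cr$. Together with \eqref{eq:theta} and Lemma \ref{lem:dist}, this gives, for $r,A\ge1$,
\begin{equation}\label{eq:balls}
B_\varrho(x,Ar)\subset B_{-r^2}(x,C_Ar),\qquad B_{-r^2}(x,Ar)\subset B_\varrho(x,C_Ar).
\end{equation}
The form $\w_t-|t|\w$ is exact. So integration along the fibers gives, for $2k$-forms $\eta$ pulled back from $Y$,
\begin{equation}\label{eq:fiber}
\int_M\eta\wedge\frac{\w_t^{m-k}}{(m-k)!}=|t|^{m-k}\vv\int_Y\eta .
\end{equation}

\begin{lem}\label{lem:vol}
$\Vol B_\varrho(x,r)\approx r^{2k}$ for $r\ge1$.
\end{lem}
\begin{proof}
Fix $j$ and write $\kappa=\kappa_{j,r}$. We first note that
\begin{equation}\label{eq:mass}
cr^{2k}\le\int_{Y\cap\{\kappa>2a\}}\theta_r^k\le\int_{Y\cap\{\kappa>a\}}\theta_r^k\le Cr^{2k}.
\end{equation}
The upper bound follows from \eqref{eq:fiber} at $t=-r^2$, \eqref{eq:theta} and (H4). For the lower bound, the functions $(u_{l,r}/u_{j,r})_{l\ne j}$ map $Y\cap\{\kappa>2a\}$ properly, hence finitely, into the ball $\{|z|^2<1/2a-1\}$. The image contains a point with $|z|^2\le1/5a-1$. Now apply Lelong's inequality, whose constant does not involve the ambient dimension.

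Let $\sigma=\theta_1^k\wedge\w^{m-k}\le C\,dv$. We have $|p_1-p_r|\le Cr^2$, and a smooth cutoff $\chi(\kappa)$ satisfies $|r^2dd^c\chi(\kappa)|\le C\theta_r$. So for a closed positive form $T$, integration by parts gives
\[
\int\chi(\kappa)\,\theta_1\wedge T\le C\int_{\operatorname{supp}\chi(\kappa)}\theta_r\wedge T .
\]
Using this $k$ times with nested cutoffs gives $\sigma\{\kappa>4a\}\le Cr^{2k}$.

Next, let $v=r^2\log(L|u_{j,r}|^2+L^{-1}|G_r|^2)$ with $L$ a large constant. Then
\[
\{\kappa>2a\}\subset\{v>p_1\}\subset\{\kappa>c\}\Subset M,\qquad dd^cv\ge c\theta_r.
\]
The comparison principle, \eqref{eq:fiber} and \eqref{eq:mass} give
\[
\sigma\{\kappa>c\}\ge\int_{\{v>p_1\}}(dd^cv)^k\wedge\w^{m-k}\ge cr^{2k}.
\]
By \eqref{eq:balls} and (H4), the two estimates show that $\sigma(B_\varrho(x,Cr))\approx r^{2k}$. This gives the lower bound for the volume. The case $r=1$ shows that the volume of any set is at most $C$ times the $\sigma$-measure of its $C$-neighborhood, which gives the upper bound.
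\end{proof}

We use an iteration for Poincar\'e inequalities. For the metric $d$ or $\varrho$, let $\osc(x,r)$ be the infimum over constants $c'$ of the average of $|v-c'|$ on $B(x,r)$. Let $U_r$ be the $r$-neighborhood of a set $U$. Suppose that
\begin{equation}\label{eq:step}
\osc(x,r)\le\int k_0(x,y)\osc(y,\theta r)\,dv(y)+r\int k_1(x,y)|\n v|(y)\,dv(y).
\end{equation}
Here the kernels $k_i\ge0$ are supported at distance at most $Lr$, and $\int k_i(x,y)\,dv(x)\le A_i$. If $\theta\le\frac12$ and $A_0\theta\le\frac12$, then the inequality
\begin{equation}\label{eq:P}
\int_U\osc(x,r)\,dv\le Pr\int_{U_{\Lambda r}}|\n v|\,dv\qquad\text{for all }U
\end{equation}
passes from scale $\theta r$ to scale $r$, provided $P\ge2A_1$ and $\Lambda\ge2L$. On a doubling space, \eqref{eq:P} gives a Poincar\'e inequality on balls with a fixed dilation factor.

We also use chaining. If a connected set $U$ has a maximal $\rho/8$-separated subset with $n$ points, then
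\begin{equation}\label{eq:chain}
\inf_{c'}\int_U|v-c'|\,dv\le Cn^2\int_{U_\rho}\osc(y,\rho)\,dv(y).
\end{equation}

First take the metric $d$ and $r\le\frac12$. Apply (H3) for $\nu_{x,-1+r^2;-1}$ to a cutoff of $v-c'$. By Lemma \ref{lem:dist},
\[
\osc(x,r)\le Cr^{-2m}\int_{B(x,Lr)}\big(r|\n v|+e^{-cL^2}|v-c'|\big)dv .
\]
By \eqref{eq:chain} and (H4), this is \eqref{eq:step} with $\theta=\frac12$ and $A_0\le1$, once $L$ is large. Iterating to scale zero for smooth $v$ proves \eqref{eq:P} for $r\le\frac12$. Chaining extends it to any bounded range of radii, for either metric. In particular, Moser's weak Harnack inequality holds on unit balls \cite{SC}.

The following lemma handles large radii.

\begin{lem}\label{lem:avg}
For each $R$ there is $L$ with the following property. Let $r\ge1$ and $x\in M$. For each $y_{j,r}\in B_{-r^2}(x,Rr)$ there is a probability measure $m_j\le Cr^{-2k}dv$ supported in $B_{-r^2}(y_{j,r},Cr)$, with $C$ independent of $R$. For every $\e>0$, these measures satisfy
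\[
|m_j(v)-m_{j'}(v)|\le r^{-2k}\int_{B_{-r^2}(x,Lr)}\big(\e|v|+C_{R,\e}\,r|\n v|\big)dv .
\]
\end{lem}
\begin{proof}
In this proof, balls refer to $g_{-r^2}/r^2$, which is isometric to $g$. Gradients and $dv$ refer to $g$.

Take $1\ll R'-R\ll L-R'$. Let $\Psi$ be the map to a projective space given by the $u_{l,r}$ with $y_{l,r}\in B(x,L)$. Let $O$ be the open set where $|z_l|^2>a|z|^2$ for some $l$ with $y_{l,r}\in B(x,R'+2)$. By Proposition \ref{prop:G}, $\Psi$ maps $\Omega=\Psi^{-1}(O)\cap B(x,L-1)$ properly into $O$, and maps $B(x,R'+1)$ into a fixed compact subset of $O$. The image $\Psi(\Omega)$ is analytic of pure dimension $k$, with volume at most $C(L)$.

Let $\eta_j=\chi(|z_j|^2/|z|^2)\,\w_{FS}^k$, where $\chi$ vanishes below $3a/2$ and equals one above $2a$. Let $m_j$ be the normalization of $\Psi^*\eta_j\wedge\w^{m-k}$ on $\Omega$. The bounds on $m_j$ follow as in \eqref{eq:mass}.

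Suppose the inequality fails for some $\e$. Then there are $x_i,r_i,v_i$ with $m_j(v_i)-m_{j'}(v_i)=1$ and
\[
r_i^{-2k}\int_{B(x_i,L)}|v_i|\le1/\e,\qquad r_i^{1-2k}\int_{B(x_i,L)}|\n v_i|\to0.
\]
After relabeling, the projective space, $O$, $j$ and $j'$ are independent of $i$. Consider the currents
\[
T_i=\Psi_{i*}(\w^{m-k}),\qquad T_i'=\Psi_{i*}(v_i\,\w^{m-k})
\]
on $O$. Since $\Psi_i$ is $C/r_i$-Lipschitz for $g$, they have bounded mass, and the mass of $dT_i'$ tends to zero. Pass to a subsequence. By Bishop's theorem, $\Psi_i(\Omega_i)$ converges to an analytic set of pure dimension $k$, with irreducible components $Z_l$. The limit currents are closed, of order zero and of bidimension $(k,k)$. By the support theorem \cite[Chapter III, \S2]{De}, they are $T=\sum n_l[Z_l]$ and $T'=\sum n_l'[Z_l]$ with constant coefficients.

We claim that the limit of $\Psi_i(B(x_i,R'))$ lies in a single component. Choose $\sigma>0$ so small that each ball $B(z,4\sigma)$ with $z\in B(x_i,R')$ is mapped into one of finitely many fixed coordinate balls, in which the $Z_l$ have defining functions. If $h$ is holomorphic there and $|h|\le1$, then $-\log|h\circ\Psi_i|$ is nonnegative and superharmonic. So its average on $B(z,2\sigma)$ is at most $C$ times its infimum on that ball. This has two consequences, along subsequences.
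\begin{itemize}
\item[(i)] If $h\circ\Psi_i\to0$ uniformly on $B(z_i,\sigma)$, then the same holds on $B(z_i,2\sigma)$.
\item[(ii)] If a finite product of such functions tends to zero on $B(z_i,2\sigma)$, then so does one factor.
\end{itemize}
By (ii), the limit image of one ball lies in a single component, say $Z_1$. By (i), this propagates along chains of balls, proving the claim.

The limit set meets the supports of $\eta_j$ and $\eta_{j'}$ only at limits of points of $\Psi_i(B(x_i,R'))$. So only $Z_1$ contributes to the integrals of these forms. Both $m_j(v_i)$ and $m_{j'}(v_i)$ therefore converge to $n_1'/n_1$, a contradiction.
\end{proof}

\begin{prop}\label{prop:PI}
We have $d\approx\varrho$. Balls in $(M,g)$ have volume $\approx r^{2m}$ for $r\le1$ and $\approx r^{2k}$ for $r\ge1$. Every ball $B$ of radius $r$ satisfies
\[
\int_B|v-v_B|^2dv\le Cr^2\int_B|\n v|^2dv .
\]
\end{prop}
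\begin{proof}
Use $\varrho$-balls. Fix a small $\theta$, and let $r$ be large. Apply Lemma \ref{lem:avg} at scale $c\theta r$, with $R=R(\theta)$ so large that its ball contains $B_\varrho(x,2r)$. The measures $m_j$ have bounded density relative to normalized volume on balls of radius $\theta r/4$, and these balls cover $B_\varrho(x,r)$. So
\[
\osc(x,r)\le Cr^{-2k}\int_{B_\varrho(x,2r)}\osc(y,\theta r)\,dv+\max_{j,j'}|m_j(v)-m_{j'}(v)|,
\]
with $C$ independent of $\theta$. Estimate the last term by Lemma \ref{lem:avg}, applied to $v-c'$. Then use \eqref{eq:chain} on the connected ball appearing in that lemma. Taking $\e$ small in terms of $\theta$ gives \eqref{eq:step} with $A_0$ independent of $\theta$. Now fix $\theta$ with $A_0\theta\le\frac12$. Since \eqref{eq:P} is known for bounded radii, it holds for all radii.

Apply it to $v=d(x,\cdot)$ and sum over dyadic balls centered at $x$ and at $y$. This gives $d(x,y)\le C\varrho(x,y)$. The volume estimates follow from Lemma \ref{lem:vol} and (H4). On a doubling geodesic space, the $L^1$ inequality with dilated balls implies the stated $L^2$ inequality \cite{HK}.
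\end{proof}

In particular, harmonic functions on $M$ satisfy the mean value inequality on all balls \cite{SC}.

\section{Harmonic functions and the cone at infinity}

Put $D=\sup_{r>0}D_r$ and $\mu_t=|t|^{k-m}\vv^{-1}dv_t$. Then $D(\delta_\lambda x,\delta_\lambda y)=\lambda D(x,y)$. Rescaling Proposition \ref{prop:PI} gives
\begin{equation}\label{eq:D}
d_t+\sqrt{|t|}\approx D+\sqrt{|t|},\qquad\mu_t(B_D(x,r))\approx r^{2k}\quad(r\ge C\sqrt{|t|}).
\end{equation}
The function $D$ is continuous and descends to $Y$. By Lemma \ref{lem:point}, the coordinates of $Y\subset\C^N$ are locally Lipschitz for $g_t$, uniformly as $t\to0$. Hence they are locally $D$-Lipschitz, and $D$ is a proper metric inducing the topology of $Y$.

By \eqref{eq:theta}, $F_0=\lim_{r\to0}p_r$ is a continuous plurisubharmonic function on $Y$. By \eqref{eq:F}, $\sqrt{F_0}$ is $D$-Lipschitz, and by homogeneity $F_0\approx D(0,\cdot)^2$. Put
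\[
\w_0=dd^cF_0,\qquad\mu=\w_0^k/k!,\qquad Y_\rho=\{F_0<\rho^2\}.
\]
Then $\mu(\delta_\lambda U)=\lambda^{2k}\mu(U)$. Let $\A$ be the restrictions to $Y$ of smooth functions on $\C^N$.

\begin{lem}\label{lem:conv}
Let $\eta$ be a smooth compactly supported $(j,j)$-form on $\C^N$, with $j=0$ or $1$. As $t\to0$,
\[
\frac{|t|^{k-m}}\vv\int_M\eta\wedge\frac{\w_t^{m-j}}{(m-j)!}\longrightarrow\int_Y\eta\wedge\frac{\w_0^{k-j}}{(k-j)!} .
\]
\end{lem}
\begin{proof}
Integrating $\mathcal L_X\w=dd^cf$ gives $\w_t=|t|\w+dd^cP_t$, where
\[
P_t=|t|\int_{-1}^tF_s\,s^{-2}ds\to F_0
\]
locally uniformly. Put $\tilde\w=|t|\w+\theta_r$, and let $\beta$ be the pullback of the Euclidean K\"ahler form.

On a compact set, any product of top degree of the forms $\beta,\w_t,\tilde\w$ has mass $O(|t|^{m-k})$, uniformly for $r\le1$. Indeed, integration by parts against cutoffs from $\A$ replaces each factor $\w_t$ or $\tilde\w$ by $|t|\w+C\beta$, and $\beta^{k+1}=0$. One more integration by parts shows that replacing $\w_t$ by $\tilde\w$ changes the left side by $O(r^2)+o(1)$.

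With $\tilde\w$, the left side tends to $\int_Y\eta\wedge\theta_r^{k-j}/(k-j)!$ by \eqref{eq:fiber}. Let $r\to0$ and use the Bedford--Taylor continuity theorem.
\end{proof}

Thus $\mu_t\to\mu$ and $\mu(B_D(y,r))\approx r^{2k}$ for all $r$. For $u\in\A$, define $\Gamma(u)$ and $\Delta u$ by
\[
\Gamma(u)\mu=du\wedge d^cu\wedge\frac{\w_0^{k-1}}{(k-1)!},\qquad(\Delta u)\mu=dd^cu\wedge\frac{\w_0^{k-1}}{(k-1)!}.
\]
These measures are the weak limits of $|\n u|_{g_t}^2\mu_t$ and $(\Delta_{g_t}u)\mu_t$. So $\Gamma(u)$ and $\Delta u$ are locally bounded functions. On compactly supported elements of $\A$, the form
\[
\E(u,v)=\int\Gamma(u,v)\,d\mu=-\int u\Delta v\,d\mu
\]
is closable. Its closure is a strongly local regular Dirichlet form, whose domain we call $W$.

For $t_i\to0$, we say that functions $v_i$ on $M$ \emph{converge} to $v$ on $Y$ if, on each compact set and for each $\e>0$, some $\varphi\in\A$ satisfies
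\[
\|v-\varphi\|_{L^2(\mu)}+\limsup\|v_i-\varphi\|_{L^2(\mu_{t_i})}<\e .
\]
In that case $\int v_i\Delta_{g_{t_i}}\zeta\,d\mu_{t_i}\to\int v\Delta\zeta\,d\mu$ for compactly supported $\zeta\in\A$, because the Laplacians are bounded and converge weakly.

\begin{lem}\label{lem:compact}
If $\int(v_i^2+|\n v_i|^2)\,d\mu_{t_i}$ is locally bounded over an open subset of $Y$, a subsequence converges there to some $v\in W_{loc}$. If the $v_i$ are supported in a fixed compact set, then $\E(v,v)\le C\liminf\int|\n v_i|^2d\mu_{t_i}$. If the $v_i$ are harmonic, so is $v$.
\end{lem}
\begin{proof}
Use a finite subfamily of $G_r$ that suffices for a given compact set. Normalizing the cutoffs $\chi(\kappa_{j,r})$ gives a partition of unity $\chi_j\in\A$. It is subordinate to $D$-balls of radius $Cr$ with bounded overlap, and $|\n\chi_j|_{g_t}\le C/r$ for $t\ge-r^2$.

Let $v_{i,r}=\sum c_{ij}\chi_j$, where $c_{ij}$ is the $\mu_{t_i}$-average of $v_i$ on the $j$-th ball. Proposition \ref{prop:PI} gives, in $L^2(\mu_{t_i})$ and after slightly enlarging the domain,
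\[
\|v_i-v_{i,r}\|\le Cr\|\n v_i\|,\qquad\|\n v_{i,r}\|\le C\|\n v_i\| .
\]
Along a diagonal subsequence, the coefficients converge for each dyadic $r$. The limits $v_r\in\A$ are Cauchy in $L^2(\mu)$ and have bounded energy. Their limit $v$ has the first two properties. The last follows by passing to the limit in $\int v_i\Delta\zeta\,d\mu_{t_i}=0$.
\end{proof}

The same averaging shows that $D$-Lipschitz functions lie in $W_{loc}$, with $\Gamma\le C\,\mathrm{Lip}^2$. The Poincar\'e inequality passes to the limit for $u\in\A$, with dilated balls, and then extends to $W$. These two facts imply that the intrinsic metric of $\E$ is comparable to $D$. By Sturm's theory \cite{St}, weak solutions of the Laplace and heat equations on $Y$ satisfy scale invariant Harnack and H\"older estimates. Moreover, the heat kernel satisfies
\begin{equation}\label{eq:gauss}
p(x,y,s)\le Cs^{-k}e^{-cD(x,y)^2/s},\qquad p(\delta_\lambda x,\delta_\lambda y,\lambda^2s)=\lambda^{-2k}p(x,y,s).
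\end{equation}

For $u,\zeta\in\A$ with $\zeta$ compactly supported, \eqref{eq:F} gives
\[
\int\zeta\,Xu\,d\mu_t=-\int F_t\operatorname{div}(\zeta\n u)\,d\mu_t.
\]
Passing to the limit proves the first identity in
\begin{equation}\label{eq:cone}
\Gamma(F_0,u)=Xu,\qquad\Gamma(F_0)=F_0,\qquad\Delta F_0=k .
\end{equation}
It extends to $u\in W_{loc}$ by density. The other two identities follow from the homogeneity of $F_0$ and $\mu$.

Write $\mu=\rho^{2k-1}d\rho\,d\mu_\Sigma$ in polar coordinates, where $\rho=\sqrt{F_0}$ and $\Sigma=\{F_0=1\}$.

\begin{prop}\label{prop:basis}
There are harmonic functions $\varphi_j$ on $Y$ with $\varphi_j\circ\delta_\lambda=\lambda^{\alpha_j}\varphi_j$, where $0=\alpha_0<\alpha_1\le\cdots$, such that:
\begin{itemize}
\item[(a)] They form an orthogonal basis of the $L^2$ harmonic functions on each $Y_\rho$, and only finitely many $\alpha_j$ lie in any bounded interval.
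\item[(b)] Their restrictions form an orthogonal basis of $L^2(\Sigma)$.
\item[(c)] For any $t_i\to0$, each $\varphi_j$ is, along a subsequence, the limit of $g_{t_i}$-harmonic functions on $\pi^{-1}(Y_4)$.
\end{itemize}
\end{prop}
\begin{proof}
(a) Let $u,v$ be harmonic on $Y_1$. Testing their equations with $\chi(F_0)v$ and $\chi(F_0)u$, and using \eqref{eq:cone}, gives $\int_{Y_\rho}(vXu-uXv)\,d\mu=0$ for $\rho<1$. So the operators $u\mapsto u\circ\delta_\lambda$, $\lambda\le1$, form a strongly continuous self-adjoint semigroup on the $L^2$ harmonic functions on $Y_1$. They are compact for $\lambda<1$, by the H\"older estimate. Take a common eigenbasis and extend it to $Y$ by homogeneity. Continuity at the vertex shows that $\alpha_j\ge0$, with equality only for constants.

For (b) and (c), fix $\zeta\in\A$ and $\rho$. Let $\zeta+v_i$ be the $g_{t_i}$-harmonic function on $\pi^{-1}(Y_\rho)$ with $v_i\in H^1_0$, and extend $v_i$ by zero. Then
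\[
\int|\n v_i|^2d\mu_{t_i}=\int v_i\Delta\zeta\,d\mu_{t_i}.
\]
Proposition \ref{prop:PI} on a larger ball gives $\|v_i\|\le C\|\n v_i\|$. So a subsequence converges to some $v\in W$ that vanishes outside $Y_\rho$, and $\zeta+v$ is harmonic in $Y_\rho$.

(b) Take $\rho=1$. Since $Xv\in L^2$, the functions $(\zeta+v)\circ\delta_\lambda$ converge to $\zeta$ in $L^2(\Sigma)$ as $\lambda\uparrow1$. By (a), they lie in the closed span of the $\varphi_j$. Since $\A$ is dense in $L^2(\Sigma)$, this proves (b).

(c) Take $\rho=4$, and choose $\zeta$ within $\e$ of $\varphi_j$ in the Sobolev norm on $Y_5$. Then
\[
\lim\|\n v_i\|^2=-\E(v,\zeta)=\E(v,\varphi_j-\zeta)\le C\e\lim\|\n v_i\| .
\]
So $\limsup\|v_i\|\le C\e$. Let $\e\to0$ and take a diagonal sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orders}]
For $u$ on $M$, put $\|u\|_\rho^2=\rho^{-2k}\vv^{-1}\int_{\{F_0<\rho^2\}}u^2dv$. With $t=-\rho^{-2}$, this is the squared $L^2(\mu_t)$ norm of $u\circ\delta_\rho$ over $Y_1$. The function $u\circ\delta_\rho$ is $g_t$-harmonic if $u$ is harmonic. A harmonic function on $Y$ has the analogous norm $\sum c_j^2\rho^{2\alpha_j}$, where $c_j$ are its coefficients in an orthonormal basis.

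Fix $\alpha>0$ different from all $\alpha_j$, and let $n=\#\{j:\alpha_j<\alpha\}$. We claim that there is $\rho_0$ such that, for $\rho\ge\rho_0$ and $u$ harmonic on $\{F_0<4\rho^2\}$,
\begin{equation}\label{eq:three}
\|u\|_{2\rho}\le2^\alpha\|u\|_\rho\quad\Longrightarrow\quad\|u\|_\rho\le2^\alpha\|u\|_{\rho/2}.
\end{equation}
Otherwise, normalize a sequence of counterexamples by $\|u\|_\rho=1$. Caccioppoli's inequality and Lemma \ref{lem:compact} give a harmonic limit on $Y_2$ with
\[
\sum c_j^2=1,\qquad\sum c_j^24^{\alpha_j-\alpha}\le1,\qquad\sum c_j^24^{\alpha-\alpha_j}\le1.
\]
This is impossible, since $4^x+4^{-x}>2$ for $x\ne0$.

Let $d<\alpha$ and $u\in\HH_d$. If $\|u\|_{2\rho}>2^\alpha\|u\|_\rho$ for some $\rho\ge\rho_0$, then by \eqref{eq:three} this persists at all the radii $2^l\rho$. That contradicts the growth of $u$. So $\|u\|_{2\rho}\le2^\alpha\|u\|_\rho$ for all $\rho\ge\rho_0$. Given a finite dimensional subspace of $\HH_d$, take orthonormal bases for $\|\cdot\|_{\rho_i}$ with $\rho_i\to\infty$. After rescaling, they subconverge to orthonormal harmonic functions on $Y$ with $\|\cdot\|_{2^l}\le2^{l\alpha}$. These lie in the span of $\varphi_0,\dots,\varphi_{n-1}$. Hence $\dim\HH_d\le n$.

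Conversely, let $\rho=2^i\rho_0$. By Proposition \ref{prop:basis}(c), for arbitrarily large $i$ there is an $n$-dimensional space of harmonic functions on $\{F_0<16\rho^2\}$, all of whose elements satisfy $\|u\|_{2\rho}\le2^\alpha\|u\|_\rho$. By \eqref{eq:three}, they satisfy $\|u\|_{2^l\rho_0}\le2^{l\alpha}\|u\|_{\rho_0}$ for $0\le l\le i$. Take orthonormal bases for $\|\cdot\|_{\rho_0}$ and let $i\to\infty$. We obtain $n$ independent harmonic functions on $M$ with the same bounds. By the mean value inequality they belong to $\HH_\alpha$.

Letting $\alpha$ approach $d$ from either side proves the dimension estimates. Since $\dim\HH_d$ is constant between consecutive values of the $\alpha_j$, the upper limit of $\log\sup_{B(o,r)}|u|/\log r$ is one of these values. If an admissible $\alpha$ is smaller than it, then $\|u\|_{2\rho}>2^\alpha\|u\|_\rho$ for some $\rho\ge\rho_0$. This persists, so the lower limit is at least $\alpha$.
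\end{proof}

\section{The Weyl law}

When $k<m$ we have no smoothness of $\w_0$ at our disposal. The next lemma shows that $Y$ is nevertheless Euclidean at almost every point.

\begin{lem}\label{lem:flat}
For $\mu$-almost every $y$, the point $y$ is regular in $Y$, and in holomorphic coordinates there is a positive Hermitian form $H$ with $|X(y)|_H^2=F_0(y)$ such that
\[
\e^{2k}p(y,y+\e z,\e^2s)\longrightarrow(4\pi s)^{-k}e^{-|z|_H^2/4s}\qquad(\e\to0),
\]
locally uniformly for $z\in\C^k$ and $s>0$.
\end{lem}
\begin{proof}
By \eqref{eq:theta} and \eqref{eq:fiber}, $\theta_r^k\le C\mu$ on $Y$. Let $Z$ be a Borel set of Lebesgue measure zero containing the singular locus. Then $\theta_r^k(Z)=0$. By \eqref{eq:mass}, every $D$-ball $B$ satisfies $\mu(B\setminus Z)\ge c\mu(B)$. The Lebesgue density theorem for the doubling measure $\mu$ gives $\mu(Z)=0$. So $\mu$ is absolutely continuous.

Choose a regular point $y\ne0$ that is a Lebesgue point of $\mu$, with positive density, and a Lebesgue point of the coefficient measures of $\w_0$, with density $H$. Since $XF_0=F_0$ and $(JX)F_0=0$, we have $\w_0(X,JX)=F_0$ as distributions. So we may also assume that $|X(y)|_H^2=F_0(y)$.

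Put $D_\e(z,z')=D(y+\e z,y+\e z')/\e$. We have $|z-z'|\le C_yD_\e(z,z')$. The rescaled measures converge to a multiple of Lebesgue measure. So for fixed $\eta$ and small $\e$, a Euclidean ball of radius $\eta$ contains the centers of at most $C_y$ disjoint $D_\e$-balls of radius $\eta$. As it is connected, its $D_\e$-diameter is at most $C_y\eta$. This holds uniformly on compact sets. Thus functions that are equicontinuous for $D_\e$ and bounded have locally uniformly convergent subsequences.

On $B_D(y,cr)$, some $\kappa_{j,r}$ exceeds $2a$. By Proposition \ref{prop:G}, the difference between $F_0$ and the pluriharmonic function $r^2\log|u_{j,r}|^2$ is bounded there by $Cr^2$ and is $Cr$-Lipschitz. Take $r$ to be a large multiple of $\e$. We see that the rescaled currents $\w_0$ have local potentials that subconverge uniformly, and $dd^c$ of any limit is $H$. By Bedford--Taylor continuity, the rescaled currents $\w_0^{k-1}$ and $\w_0^k$ converge to $H^{k-1}$ and $H^k$. In particular $H>0$.

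By \eqref{eq:gauss} and the H\"older estimate, the rescaled heat kernels subconverge to a continuous function $q(z,s)$ with a Gaussian bound. Let $\zeta\in C_c^\infty(\C^k)$. The rescaled Laplacians of $\zeta$ are bounded, and converge weakly to $\Delta_H\zeta$. So the heat equation passes to the limit:
\[
\int q(\cdot,s)\zeta=\zeta(0)+\int_0^s\!\!\int q\,\Delta_H\zeta ,
\]
with integrals taken against the volume of $H$. Hence $q$ is the heat kernel of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
We have $2\sqrt{F_0}=d(o,\cdot)+O(1)$ on $M$ \cite{CZ}, and $\mu_t\to\mu$. So the limit defining $\Theta$ exists, and $\mu(Y_{1/2})=\Theta\Vol B_{\R^{2k}}(0,1)$. By homogeneity,
\begin{equation}\label{eq:Theta}
\int_Ye^{-F_0/2}d\mu=(8\pi)^k\Theta .
\end{equation}

Let $P_s$ be the heat semigroup of $Y$. For $0<\lambda<1$, define $K_\lambda u=(P_{1-\lambda^2}u)\circ\delta_\lambda$. By \eqref{eq:gauss}, $K_\lambda K_{\lambda'}=K_{\lambda\lambda'}$. By \eqref{eq:cone},
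\[
\Delta(F_0^i\varphi_j)=i(i-1+k+\alpha_j)F_0^{i-1}\varphi_j .
\]
So $e_{ij}=e^{-\Delta}(F_0^i\varphi_j)$ is a finite sum. It is a multiple of $L_i^{(k+\alpha_j-1)}(F_0)\,\varphi_j$, where $L_i^{(\cdot)}$ is the Laguerre polynomial. By Proposition \ref{prop:basis}(b), the $e_{ij}$ form an orthogonal basis of $L^2(e^{-F_0}\mu)$, which we normalize. Uniqueness for solutions of the heat equation with polynomial growth \cite{St} gives $P_se_{ij}=e^{s\Delta}e_{ij}$, again a finite sum. Hence
\[
K_\lambda e_{ij}=\lambda^{\alpha_j+2i}e_{ij}.
\]

Relative to $e^{-F_0}\mu$, the operator $K_\lambda$ has kernel $k_\lambda(x,y)=p(\delta_\lambda x,y,1-\lambda^2)e^{F_0(y)}$. For $\lambda$ near $1$, \eqref{eq:gauss} shows that $k_\lambda(x,\cdot)$ is square integrable, locally uniformly in $x$. Expanding it in the $e_{ij}$ shows that $k_\lambda$ is symmetric. The semigroup property then gives $k_{\lambda^2}(x,x)=\sum\lambda^{2(\alpha_j+2i)}e_{ij}(x)^2$. Integrate this identity and replace $\lambda^2$ by $\lambda=1-\e$:
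\[
\frac{\sum_j\lambda^{\alpha_j}}{1-\lambda^2}=\int_Yp(\delta_\lambda x,x,1-\lambda^2)\,d\mu(x)=\int_Yp\big(\delta_\lambda y,y,\e(1-\lambda^2)\big)\,d\mu(y).
\]
In the last step we substituted $x=\delta_{\e^{-1/2}}y$.

Now $\delta_\lambda y=y-2\e X(y)+O(\e^2)$ and $\e(1-\lambda^2)\sim2\e^2$. By Lemma \ref{lem:flat}, $\e^{2k}$ times the last integrand converges almost everywhere to $(8\pi)^{-k}e^{-F_0/2}$. Since $\sqrt{F_0}$ is Lipschitz, $D(\delta_\lambda y,y)\ge c\e\sqrt{F_0(y)}$. So by \eqref{eq:gauss} these functions are dominated by $Ce^{-cF_0}$. With \eqref{eq:Theta} we obtain
\[
\sum_j(1-\e)^{\alpha_j}\sim2\Theta\,\e^{1-2k}.
\]
Karamata's Tauberian theorem gives $\#\{j:\alpha_j\le d\}\sim2\Theta d^{2k-1}/(2k-1)!$. By Theorem \ref{thm:orders}, this is the assertion about $\HH_d$.

It remains to count holomorphic functions. Let $\mathcal R$ be the coordinate ring of $Y$, graded by the weights of $\delta_\lambda$. By \cite[Theorem 1.1(b)]{HO}, each element of $\OO_d$ is a sum of homogeneous holomorphic functions. So $\OO_d=\mathcal R_{\le d}$.

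Let $\mathfrak a_d=\mathcal R_{\ge d}$. This ideal is generated by monomials with weights in $[d,d+C]$. So near the vertex,
\[
c_dF_0^{(d+C)/2}\le|\mathfrak a_d|\le C_dF_0^{d/2}.
\]
By the Lelong--Jensen formula, $\Theta$ is the generalized Lelong number of $[Y]$ for the weight $\frac12\log F_0$. The multiplicity $e(\mathfrak a_d)$ is the corresponding number for the weight $\log|\mathfrak a_d|$. Demailly's comparison theorem \cite[Chapter III, \S7]{De} therefore gives $e(\mathfrak a_d)/d^k\to\Theta$. For a graded family of ideals, this limit equals $\lim k!\dim(\mathcal R/\mathfrak a_d)/d^k$ \cite[Theorem 3.8]{LM}. Hence $\dim\OO_d\sim\Theta d^k/k!$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:yau}]
If $k<m$, the order $d^{2k-1}$ is smaller than the Euclidean one. If $k=m$, put $Z(s)=(4\pi s)^{-m}\int e^{-f/s}dv$, which tends to $\Theta$ as $s\to\infty$. The identity $\int\operatorname{div}(e^{-f/s}\n f)\,dv=0$ gives
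\[
sZ'(s)=-(1-s^{-1})(4\pi s)^{-m}\int Se^{-f/s}dv .
\]
We have $Z(1)\le1$ \cite{CN}, and $S\equiv0$ only on the Gaussian soliton. So $\Theta<1$ on every other shrinker.
\end{proof}

\section{Harmonic functions of sublinear growth}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Put $n=m-1-j\ge1$. Let $M$ be the total space of $\OO(-1,\dots,-1)$ over $\mathbb P^n\times(\mathbb P^1)^j$. Dancer and Wang \cite{DW} constructed a complete asymptotically conical K\"ahler Ricci shrinker on $M$, of cohomogeneity one. Its principal orbits are circle bundles over products of Fubini--Study metrics, and $J\n f$ is $a/2$ times the rotation of the fibers, for a constant $a>0$.

On the zero section $\Delta f=a$ and $f=S$, so $f=m-a$ there. Write $f=m-a+as$, with $s\ge0$. Since $[\w]=4\pi c_1(M)$, the Duistermaat--Heckman theorem shows that each factor $\mathbb P^1$ has area $4\pi(1+s)$ at level $s$. It also shows that $dv$ pushes forward to a multiple of $(n+s)^n(1+s)^jds$.

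Let $\mathbb E$ denote the average for $e^{-f}dv$. The identity $\mathbb Ef=m$ says that $\mathbb Es=1$. Integration by parts in $s$ and Jensen's inequality give
\[
a=1+\mathbb E\Big[\frac{ns}{n+s}+\frac{js}{1+s}\Big]<2+\frac j2 .
\]

Let $\varphi$ be a product of first spherical harmonics, one from each factor $\mathbb P^1$. These products span a space of dimension $3^j$, and $\Delta\varphi=-V\varphi$ with $V=2j/(1+s)$. Let $A$ be the positive solution of $\Delta A=VA$ that depends only on $s$ and is smooth along the zero section. Then $A\varphi$ is harmonic.

Put $b=2\sqrt f$. Since $S\to0$ at infinity,
\[
V=(8aj+o(1))\,b^{-2},\qquad\Delta b^\gamma=\big(\gamma(\gamma+2m-2)+o(1)\big)b^{\gamma-2}.
\]
By hypothesis, $8aj<4j(j+4)\le\gamma(2m-2)$. So $\Delta b^\gamma\ge Vb^\gamma$ near infinity.

Let a prime denote differentiation in the distance to the zero section, and let $\sigma$ be the area of the principal orbits. The inequality shows that $\sigma b^{2\gamma}(A/b^\gamma)'$ is eventually nonincreasing, hence bounded above. Since $\sigma\approx b^{2m-1}$, the ratio $A/b^\gamma$ is bounded. The functions $A\varphi$ and the constants give $\dim\HH_\gamma\ge3^j+1$.
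\end{proof}

\end{document}
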